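\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RF}{RF}

\begin{document}

\title{Normal intersection growth of free groups}
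\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the index of the intersection of all normal subgroups of index at
most $n$ in a free group. In every rank $k\geq 2$ it grows much faster than the
corresponding index for maximal normal subgroups, which answers a question of
Biringer, Bou-Rabee, Kassabov and Matucci. We also show that its double
logarithm is $(\log n)^{1+o(1)}$, and apply this to residual finiteness growth.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{normal intersection growth} $i^\lhd_\Gamma(n)$ of a finitely
generated group $\Gamma$ is the order of the largest quotient of $\Gamma$ whose
elements are separated by homomorphisms to groups of order at most $n$. It
appears in the counting arguments that are used to quantify residual
finiteness, see \cite{Bou}, \cite{BM}, \cite{KM}, and its systematic study was
begun by Biringer, Bou-Rabee, Kassabov and Matucci \cite{BBKM}. Among
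$k$-generated groups it is largest for the free group $\FF^k$.

The main theorem of \cite{BBKM} finds the growth of three related functions for
$\FF^k$, obtained by intersecting all subgroups, the maximal subgroups, or the
maximal normal subgroups. For normal subgroups it gives only a lower bound. The
best estimates that we know in the literature are
\begin{equation}\label{old}
c\,n^{k-2/3}\ \leq\ \log i^\lhd_{\FF^k}(n)\ \leq\ n^{O(\log n)},
\end{equation}
where the upper bound, recorded in \cite{KM}, comes from Lubotzky's count of
normal subgroups \cite{Lub}. Kassabov and Matucci \cite{KM} ask for the true
rate, and \cite[Question 7.4]{BBKM} asks whether the lower bound in \eqref{old},
which uses only simple quotients, is sharp.

Here we improve both sides of \eqref{old}. The lower bound turns out not to be
sharp in any rank, and the exponent $\log n$ in the upper bound can be replaced
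by $\sqrt{\log\log n}$. In Section~\ref{sec:rf} we deduce a nearly polynomial
lower bound for the residual finiteness growth of every residually finite group
of exponential growth.

\section{Definitions and statements of main results}

We keep the notation of \cite{BBKM}. Given a class $\CG$ of subgroups of
$\Gamma$, put
$$
\Lambda^\CG_\Gamma(n)=\bigcap_{\Delta\in\CG,\ [\Gamma:\Delta]\leq n}\Delta,
\qquad i^\CG_\Gamma(n)=[\Gamma:\Lambda^\CG_\Gamma(n)].
$$
The superscripts $\lhd$, $\max$ and $\max\lhd$ stand for normal, maximal and
maximal normal subgroups, and we omit the superscript for the class of all
subgroups. We also write $i^{\lhd,b}_\Gamma$ for the class of normal subgroups
$\Delta$ such that $\Gamma/\Delta$ has no section isomorphic to $\Alt(b)$.
Already for $b=7$ this allows all solvable quotients and all the groups
$\PSL_2(q)$. Finally, let
$$
\gamma=\frac{\log 1440}{\log 360}=1.2355\ldots,\qquad
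\alpha_2=\frac32,\qquad \alpha_k=\gamma\,(k-1)\ \text{ for } k\geq3 .
$$

\begin{named}{Theorems \ref{lower} and \ref{upper}}
There is an absolute constant $C$ such that for every $k\geq2$, as
$n\to\infty$,
$$
n^{\alpha_k-o(1)}\ \leq\ \log i^\lhd_{\FF^k}(n)\ \leq\
n^{Ck+\sqrt{k\log_2\log_2 n}} .
$$
For every $b\geq7$ there is a constant $C_b$ such that
$$
n^{\alpha_k-o(1)}\ \leq\ \log i^{\lhd,b}_{\FF^k}(n)\ \leq\ n^{C_bk}.
$$
\end{named}

Since $\alpha_k>k-\frac23$ for all $k\geq2$, the answer to
\cite[Question 7.4]{BBKM} is negative in every rank. For $k\geq6$ we even have
$\alpha_k>k$. The theorems also show that
$\log\log i^\lhd_{\FF^k}(n)=(\log n)^{1+o(1)}$, where \eqref{old} leaves any
exponent between $1$ and $2$ possible. They do not settle the problem of
\cite{KM} completely: we do not know whether $\log i^\lhd_{\FF^k}(n)$ is
bounded by a polynomial.

In rank two the lower bound comes from affine groups over prime fields. In
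higher rank it comes from $\Aut(\Alt(6))$, through a variant of the
Croot--Lev--Pach lemma \cite{CLP}. The upper bounds rely on work of
Jaikin-Zapirain and Pyber \cite{JP}, and so on the classification of finite
simple groups.

The three functions in the main theorem of \cite{BBKM} are determined there up
to rescaling $n$ by a constant. Keeping track of the constants in that argument
gives asymptotic formulas.

\begin{named}{Theorem \ref{constants}}
For every $k\geq2$,
$$
\log i^{\max\lhd}_{\FF^k}(n)\sim\frac{3\cdot2^{-2/3}}{3k-2}\,n^{k-2/3},
\qquad
\log i^{\max}_{\FF^k}(n)\sim\log i_{\FF^k}(n)\sim (n!)^{k-1}\log n! .
$$
\end{named}

\section{Notation and basic properties of chief factors}

From now on $k\geq2$ and $F=\FF^k$. Asymptotic notation refers to fixed $k$,
and $f\sim g$ means that $f/g\to1$. For a group $R$, the subgroup generated by
all squares is $R^2$. We often use Schreier's formula: a subgroup of index $d$
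in $F$ is free of rank $(k-1)d+1$.

A \emph{$\Gamma$-group} is a group on which $\Gamma$ acts by automorphisms, and
isomorphisms of $\Gamma$-groups are required to be equivariant. We call a
$\Gamma$-group $A$ \emph{chief} if it is isomorphic to a chief factor of a
finite quotient of $\Gamma$. In that case $\Gamma$ induces every inner
automorphism of $A$, so the only invariant subgroups of $A$ are $1$ and $A$. An
abelian chief $\Gamma$-group is an irreducible module over some $\F_p$. A
nonabelian one is a direct product of simple groups that $\Gamma$ permutes
transitively.

All of our lower bounds are obtained by counting chief factors.

\begin{lem}\label{JH}
Let $\Lambda$ be a normal subgroup of finite index in $\Gamma$.
\begin{enumerate}
\item If $A_1,\dots,A_t$ are chief factors of $\Gamma/\Lambda$, pairwise
non-isomorphic as $\Gamma$-groups, then $[\Gamma:\Lambda]\geq\prod|A_j|$.
\item If $\Delta_1,\dots,\Delta_t\geq\Lambda$ are distinct normal subgroups of
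$\Gamma$, and $\Gamma/\Delta_j$ is almost simple with socle $S_j$, then
$[\Gamma:\Lambda]\geq\prod|S_j|$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Jordan--H\"older theorem for groups with operators, each $A_j$ occurs in
any fixed chief series of $\Gamma/\Lambda$. This gives (1). In (2), the kernel
of the action of $\Gamma$ on $S_j$ is $\Delta_j$, so (1) applies.
\end{proof}

\section{Lower bounds for normal intersection growth}

\begin{thm}\label{lower}
For all $k\geq2$ and $b\geq7$,
$$
\log i^\lhd_{\FF^k}(n)\ \geq\ \log i^{\lhd,b}_{\FF^k}(n)\ \geq\
n^{\alpha_k-o(1)}.
$$
\end{thm}

It is enough to treat $b=7$. Rank two needs only metabelian quotients, so we
take it first.

\begin{pro}\label{ranktwo}
We have $\log i^{\lhd,7}_{\FF^2}(n)\geq\left(\frac13-o(1)\right)n^{3/2}$.
\end{pro}

\begin{proof}
Let $p\leq\sqrt n$ be prime and let $\chi:\FF^2\to\F_p^\times$ be a nontrivial
homomorphism. Name the free generators $x,y$ so that $\chi(x)\neq1$, and let
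them act on $\F_p$ by
$$
x:z\mapsto\chi(x)z,\qquad y:z\mapsto\chi(y)z+1 .
$$
The image of $\FF^2$ is a solvable group of order at most $p(p-1)\leq n$. As
$y$ moves the unique fixed point of $x$, the commutator $[x,y]$ acts as a
nontrivial translation. So the translations form a chief factor of order $p$,
on which $\FF^2$ acts through $\chi$. Different pairs $(p,\chi)$ give
non-isomorphic $\FF^2$-groups. By Lemma~\ref{JH} and the prime number theorem,
$$
\log i^{\lhd,7}_{\FF^2}(n)\ \geq\ \sum_{p\leq\sqrt n}
\big((p-1)^2-1\big)\log p\ \sim\ \tfrac13\,n^{3/2}.\qedhere
$$
\end{proof}

For higher rank, let $S=\Alt(6)$ and $L=\Aut(S)$. Then $|S|=360$, $|L|=1440$
and $L/S\cong\F_2^2$. A subgroup $K$ of index $d$ in $F$ has about
$1440^{(k-1)d}$ homomorphisms to $L$. The obvious bound for the index of the
normal core of a kernel is about $1440^d$, and this leads only to the exponent
$k-1$. We will choose $K$ so that, for very many of these homomorphisms, the
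quotient $L/S$ contributes almost nothing to the index of the core, which is
then at most about $360^d$.

Take integers $s\geq1$ and $a$ with $3s\leq a\leq24(s+1)$, and set
$$
r=3s,\qquad d=a2^r,\qquad \kappa=(k-1)d+1 .
$$
Let $K_1$ be the kernel of a surjection $F\to\Z/a\Z$. It has a free basis
$y_1,y_2,\dots$ of size $(k-1)a+1\geq r$. Send $y_1,\dots,y_r$ to a basis of
$(\Z/2\Z)^r$ and the remaining $y_j$ to zero, and let $K$ be the kernel. Thus
$K$ has index $d$ in $F$ and rank $\kappa$. It is the normal closure in $K_1$
of
$$
g=(k-1)a+1+\binom r2
$$
elements, namely the $y_j^2$ with $j\leq r$, the $y_j$ with $j>r$, and the
$[y_i,y_j]$ with $i<j\leq r$. Put
$$
D=\sum_{j\leq s}\binom{3s}{j},\qquad
\delta=a\big(r+(g+2)D\big)+\log_2a .
$$
Since $1\geq\sum_{j\leq s}\binom{3s}{j}(\frac13)^j(\frac23)^{3s-j}\geq
D(\frac4{27})^s$, we have $D/2^r\leq(27/32)^s$. As $g=O(s^2)$, it follows that
\begin{equation}\label{small}
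\delta=o(d)\quad\text{as } s\to\infty,\text{ uniformly in } a.
\end{equation}

The next proof splits a product according to which factor has small degree.
This device is due to Croot, Lev and Pach \cite{CLP}, and its formulation in
group algebras to Petrov \cite{Pet}.

\begin{lem}\label{clp}
There is a set $\CU$ of at least $4^{\kappa-\delta}$ homomorphisms
$\psi:K\to\F_2^2$ with the following property. The kernel of each $\psi\in\CU$
contains a normal subgroup $N_\psi$ of $F$ such that $F/N_\psi$ is solvable of
order at most $2^\delta$.
\end{lem}

\begin{proof}
The vector space $B=K/K^2$ has dimension $\kappa$. Conjugation makes it a
module, generated by $g$ elements, over
$$
\CA=\F_2[K_1/K]=\F_2[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2),\qquad t_j=y_j-1 .
$$
Let $J=(t_1,\dots,t_r)$. The squarefree monomials of degree at least $j$ form a
basis of $J^j$, so $\dim\CA/J^s\leq D$ and $\dim J^{2s}=D$. Therefore
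$$
\dim B/BJ^s\leq gD,\qquad \dim BJ^{2s}\leq gD .
$$
Let $\CU$ consist of the linear maps $B\to\F_2^2$ that vanish on $BJ^{2s}$.
Then $|\CU|\geq4^{\kappa-gD}\geq4^{\kappa-\delta}$.

Given $\psi\in\CU$, consider the submodule
$B_\psi=\{u\in B:\psi(u\CA)=0\}$, which lies in $\ker\psi$. If $u\in BJ^s$ and
$\tau$ is a monomial of degree at least $s$, then $\psi(u\tau)=0$
automatically. There are at most $D$ nonzero monomials of smaller degree, and
each imposes two linear conditions on $u$. So $B_\psi$ has codimension at most
$(g+2)D$ in $B$.

The preimage of $B_\psi$ in $K$ is normal in $K_1$, and its index there divides
$2^{r+(g+2)D}$. It has at most $a$ conjugates in $F$, all normal in $K_1$ and
of the same index. Let $N_\psi$ be their intersection. Then $K_1/N_\psi$ is a
$2$-group, so $F/N_\psi$ is solvable, and
$[F:N_\psi]\leq a\,2^{a(r+(g+2)D)}=2^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
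By Proposition~\ref{ranktwo}, it suffices to obtain the exponent $\gamma(k-1)$.
Let $\Phi$ be the set of surjections $\phi:K\to L$ whose composition $\psi$
with $L\to L/S\cong\F_2^2$ belongs to $\CU$. Since $K$ is free, every
$\psi\in\CU$ has exactly $360^\kappa$ lifts to $L$. A proper subgroup of $L$
has order at most $720$, so only $O(720^\kappa)$ homomorphisms $K\to L$ fail to
be onto. By \eqref{small},
$$
|\Phi|\ \geq\ 1440^\kappa4^{-\delta}-O(720^\kappa)\ =\ 1440^{(k-1)d-o(d)} .
$$
Each kernel is shared by at most $|\Aut(L)|$ surjections, so the number of
distinct kernels is also at least $1440^{(k-1)d-o(d)}$.

Fix $\phi\in\Phi$. As $\phi(N_\psi)\leq S$, the subgroup $N_\psi\cap\ker\phi$
is normal in $N_\psi$, with quotient embedded in $S$. It is normalized by $K$,
so it has at most $d$ conjugates in $F$. If $M_\phi$ is their intersection,
then $M_\phi\lhd F$ and $N_\psi/M_\phi$ embeds in $S^d$. Hence $F/M_\phi$ has
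order at most $360^d2^\delta$ and has no section isomorphic to $\Alt(7)$.

It follows that whenever $n\geq360^d2^\delta$, the subgroup
$\Lambda^{\lhd,7}_F(n)$ lies in $\ker\phi$ for every $\phi\in\Phi$. Applying
Lemma~\ref{JH}(2) to the group $K$, we get
\begin{equation}\label{gain}
\log i^{\lhd,7}_F(n)\ \geq\ 1440^{(k-1)d-o(d)}\ =\
(360^d)^{\gamma(k-1)-o(1)} .
\end{equation}

For each $s$, the available values of $d$ run from $3s\,8^s$ to
$3(s+1)8^{s+1}$, and consecutive ones have ratio at most $1+\frac1{3s}$. So
given $0<\epsilon<\frac12$, for every large $n$ we can choose $s$ and $a$ with
$n^{1-2\epsilon}\leq360^d\leq n^{1-\epsilon}$. Then $2^\delta\leq n^\epsilon$
by \eqref{small}, and \eqref{gain} applies. Letting $\epsilon\to0$ completes
the proof.
\end{proof}

\section{Upper bounds for normal intersection growth}

\begin{thm}\label{upper}
There is an absolute constant $C$, and for each $b\geq5$ a constant $C_b$, such
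that for all $k,n\geq2$ and every $k$-generated group $\Gamma$,
$$
\log i^\lhd_\Gamma(n)\leq n^{Ck+\sqrt{k\log_2\log_2n}},\qquad
\log i^{\lhd,b}_\Gamma(n)\leq n^{C_bk}.
$$
\end{thm}

Neither function increases on passing to a quotient, so we take $\Gamma=F$. The
free group has $n^{\Theta(\log n)}$ normal subgroups of index at most $n$
\cite{Lub}, which is too many to intersect one at a time. We sort them instead
by their chief factors. If
$$
F=N_0>N_1>\dots>N_t=N
$$
is the preimage of a chief series of $F/N$, we call the sequence
$(A_1,\dots,A_t)$ of isomorphism classes of the $F$-groups $A_j=N_{j-1}/N_j$ a
\emph{type} of $N$. Its \emph{order} is $\prod|A_j|=[F:N]$. We first show that
all the subgroups of one type together contribute only a polynomial in $n$ to
the logarithm of the index, and then we count types.

For $R\lhd F$ of finite index, let $\rho(R)$ be the least number of elements
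whose normal closure in $F$ is $R$. The next lemma is the usual way of
presenting an extension. Bounds on numbers of relators were used to enumerate
finite groups by Mann \cite{Mann} and Lubotzky \cite{Lub}.

\begin{lem}\label{relators}
If $R'\leq R$ are normal subgroups of finite index in $F$ and $[R:R']\leq v$,
then $\rho(R')\leq\rho(R)+v^2+kv$.
\end{lem}

\begin{proof}
Choose a representative $w_u\in R$ for each $u\in R/R'$. Let $R''\leq R'$ be
the normal closure in $F$ of the elements
$$
w_uw_{u'}w_{uu'}^{-1},\qquad x^{-1}w_ux\,w_{u^x}^{-1},\qquad z\,w_{zR'}^{-1},
$$
where $u,u'\in R/R'$, $x$ runs over a basis of $F$, and $z$ runs over $\rho(R)$
normal generators of $R$. By the first family, the images of the $w_u$ in
$F/R''$ form a subgroup of order at most $[R:R']$. By the second, this finite
subgroup is normal. By the third, it is all of $R/R''$. Hence $R''=R'$.
\end{proof}

For a chief $F$-group $A$, let $R[A]$ be the intersection of the kernels of all
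$F$-equivariant homomorphisms $R\to A$, where $F$ acts on $R$ by conjugation.
This is a normal subgroup of $F$ that depends only on $R$ and the isomorphism
class of $A$.

\begin{lem}\label{step}
If $A$ is a chief $F$-group of order $v$, then
$$
\log_2[R:R[A]]\leq v^2\rho(R),\qquad \rho(R[A])\leq kv^3\rho(R).
$$
Moreover, $R/R[A]$ is either abelian or isomorphic to the $F$-group $A$.
\end{lem}

\begin{proof}
Suppose that $A$ is abelian. The equivariant maps $R\to A$ form a vector space
over a prime field, and each is determined by its values on normal generators
of $R$. So this space has a basis of at most $\rho(R)\log_2v$ maps. If $A$ is
nonabelian, a nontrivial equivariant map $f$ is onto, because its image is
invariant. Each $z\in R$ then acts on $A$ as conjugation by $f(z)$. Since $A$
has trivial center, there is at most one such $f$. This proves the last
assertion.

In both cases $R[A]$ is the intersection of at most $\rho(R)\log_2v$ kernels,
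each normal in $F$ and of index at most $v$ in $R$. The first inequality
follows. Intersecting the kernels one at a time and using
Lemma~\ref{relators}, we find
$$
\rho(R[A])\leq\rho(R)\big(1+(v^2+kv)\log_2v\big)\leq kv^3\rho(R),
$$
since $\log_2v\leq v-1$ and $v+k\leq kv$.
\end{proof}

To a type $(A_1,\dots,A_t)$ we attach the subgroups
\begin{equation}\label{chain}
R_0=F,\qquad R_j=R_{j-1}[A_j].
\end{equation}

\begin{pro}\label{onetype}
If $F=N_0>\dots>N_t$ is any series of type $(A_1,\dots,A_t)$, then
$R_j\leq N_j$ for all $j$. If the type has order at most $n$, where $n\geq2$,
then $\log_2[F:R_t]\leq n^{3k}$.
\end{pro}

\begin{proof}
If $R_{j-1}\leq N_{j-1}$, then the map $R_{j-1}\to N_{j-1}/N_j\cong A_j$ is
equivariant, so $R_j\leq N_j$. This proves the first claim by induction.

Put $v_j=|A_j|$ and $\rho_j=k\prod_{i\leq j}(kv_i^3)$. Lemma~\ref{step} gives
$\rho(R_j)\leq\rho_j$ and
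$$
\log_2[R_{j-1}:R_j]\leq v_j^2\rho_{j-1}\leq\rho_j-\rho_{j-1}.
$$
As $t\leq\log_2n$, summing over $j$ yields
$$
\log_2[F:R_t]\leq\rho_t\leq k^{t+1}n^3\leq n^{3+2\log_2k}\leq n^{3k}.\qedhere
$$
\end{proof}

To count types, we begin by encoding every chief $F$-group by a module.

\begin{lem}\label{encode}
One can assign to each isomorphism class of chief $F$-groups $A$ an irreducible
$F$-module $V(A)$, with $|V(A)|\leq|A|$, so that:
\begin{enumerate}
\item if $R\lhd F$ acts on $A$ by inner automorphisms, then $R^2$ acts
trivially on $V(A)$;
\item for each module $V$ and each $v$, at most $v^{3k}$ classes $A$ of order
$v$ have $V(A)\cong V$.
\end{enumerate}
\end{lem}

\begin{proof}
For abelian $A$ let $V(A)=A$. Otherwise $A=S_1\times\dots\times S_e$ with the
$S_j$ nonabelian simple, and the stabilizer $H$ of $S_1$ has index $e$ in $F$.

We claim that some homomorphism $\chi:H\to\F_3^\times$ extends to no larger
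subgroup of $F$. Indeed, a larger subgroup contains one of the at most $e-1$
subgroups $\langle H,x\rangle$ with $x\notin H$. Each of these has index at
most $e/2$, and so has at most $2^{(k-1)e/2+1}$ homomorphisms to $\F_3^\times$.
But $H$ has $2^{(k-1)e+1}$ such homomorphisms, and $e-1<2^{e/2}$.

Let $V(A)$ be an irreducible quotient of the $\F_3F$-module $\Ind_H^F\chi$. Its
order is at most $3^e\leq|A|$. A subgroup $R$ as in (1) lies in every conjugate
of $H$, so it acts on $\Ind_H^F\chi$ by diagonal matrices with entries $\pm1$.
This proves (1).

The induced module is generated by a line on which $H$ acts through $\chi$, so
this line survives in $V(A)$. By the choice of $\chi$, its stabilizer there is
exactly $H$. Thus $V(A)$ leaves at most $v$ possibilities for $H$. Given $H$
and $v$, we know $|S_1|=v^{1/e}$. By the classification, there are at most two
simple groups of this order, and each is $2$-generated, so
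$|\Aut(S_1)|\leq|S_1|^2$. As $H$ has rank at most $ke$, it has at most $v^{2k}$
actions on $S_1$. Finally, $A$ is induced from the $H$-group $S_1$, and so is
determined by it. The number of classes in (2), counting a possible abelian
one, is at most $1+2v^{2k+1}\leq v^{3k}$ when $v\geq60$, and at most $1$
otherwise.
\end{proof}

We need three published results. The first two are
\cite[Corollary 7.3 and Proposition 6.1]{JP}, and the third is the theorem of
Babai, Cameron and P\'alfy \cite{BCP}. In \cite{JP}, part (1) is stated with a
parameter $\mathrm{rk}_w(G)$ in place of $m$. That parameter counts some of the
nonabelian chief factors of $G$, so it is at most $m$.

\begin{fact}\label{cited}
There are an absolute constant $c$ and constants $c_b$ for which the following
hold.
\begin{enumerate}
\item If a chief series of a finite $k$-generated group $G$ has at most $m$
nonabelian factors, where $m\geq1$, then $G$ has at most $m\,w^{ck}$
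irreducible modules of order $w$.
\item If $V$ is a vector space of order $w$ over a prime field, then $\GL(V)$
has at most $w^{ck}$ conjugacy classes of $k$-generated irreducible subgroups.
\item A primitive permutation group of degree $w$ with no section isomorphic to
$\Alt(b)$ has order at most $w^{c_b}$.
\end{enumerate}
\end{fact}

\begin{pro}\label{types}
For $n\geq2$, the number of types of order at most $n$ is at most
$3n^{\theta+2}$, where
$$
\theta=(c+3)k+1+\sqrt{k\log_2\log_2n}.
$$
If $b\geq5$ and we count only types of subgroups $N$ such that $F/N$ has no
section $\Alt(b)$, the same holds with $\theta=(c+c_b+3)k+1$.
\end{pro}

\begin{proof}
The number of finite sequences of integers $v_j\geq2$ with product at most $n$
is at most
$$
n^2\sum_{t\geq0}\Big(\sum_{v\geq2}v^{-2}\Big)^t<3n^2 .
$$
So it is enough to show that, once $A_1,\dots,A_{j-1}$ and $v=|A_j|$ are given,
there are at most $v^\theta$ possibilities for $A_j$.

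The earlier factors determine the subgroup $R=R_{j-1}$ of \eqref{chain}. By
Proposition~\ref{onetype} it lies in $N_{j-1}$, and so acts on $A_j$ by inner
automorphisms. Therefore $V(A_j)$ is a module for the finite group $F/R^2$. By
Lemma~\ref{step}, a chief series of this group has at most
$j-1\leq m:=\log_2n$ nonabelian factors. Fact~\ref{cited}(1) now leaves at most
$m\,v^{ck+1}$ possibilities for $V(A_j)$.

For small $v$ there is a better bound. A module of order $w$ is given by $k$
matrices, each chosen from at most $w^{\log_2w}$, so $F$ has at most
$v^{1+k\log_2v}$ irreducible modules of order at most $v$. Since
$$
\min\{\log_2m,\ k(\log_2v)^2\}\leq\sqrt{k\log_2m}\cdot\log_2v,
$$
the two bounds together leave at most $v^{ck+1+\sqrt{k\log_2m}}$ possibilities
for $V(A_j)$. Lemma~\ref{encode}(2) completes the first part.

Now suppose that $F/N$ has no section $\Alt(b)$. The same is then true of
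$F/N^2$, and hence of the image $T$ of $F$ in $\GL(V)$, where $V=V(A_j)$. The
group $V\rtimes T$ is primitive of degree $w=|V|$, so $|T|\leq w^{c_b}$. There
are at most $w^{ck}$ choices for $T$ up to conjugacy, and $|T|^k$ homomorphisms
$F\to T$. Summing over $w\leq v$ gives at most $v^{(c+c_b)k+1}$ possibilities
for $V$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Proposition~\ref{onetype}, every normal subgroup of index at most $n$
contains the subgroup $R_t$ attached to some type of order at most $n$.
Intersecting these subgroups over all types gives
$$
\log_2i^\lhd_F(n)\leq3n^{\theta+2}\cdot n^{3k},
$$
with the first value of $\theta$ in Proposition~\ref{types}. The second value
of $\theta$ bounds $i^{\lhd,b}_F(n)$ in the same way.
\end{proof}

\section{Maximal and maximal normal intersection growth}

\begin{thm}\label{constants}
For every $k\geq2$,
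$$
\log i^{\max\lhd}_{\FF^k}(n)\sim\frac{3\cdot2^{-2/3}}{3k-2}\,n^{k-2/3},
\qquad
\log i^{\max}_{\FF^k}(n)\sim\log i_{\FF^k}(n)\sim (n!)^{k-1}\log n! .
$$
\end{thm}

The dominant quotients were identified in \cite[Section 6]{BBKM}, and we follow
the argument given there.

\begin{proof}
The group $F/\Lambda^{\max\lhd}_F(n)$ is a direct product of simple groups. The
abelian factors contribute $k\sum_{p\leq n}\log p=O(n)$ to the logarithm of its
order. A nonabelian simple group $T$ of order at most $n$ occurs
$P_k(T)|T|^k/|\Aut(T)|\leq n^{k-1}$ times, where $P_k(T)$ is the probability
that $k$ random elements generate $T$. By the order formulas for finite simple
groups, only $O(n^{1/5})$ such $T$ are not of the form $\PSL_2(p)$ with $p$
prime. Together they contribute $O(n^{k-4/5}\log n)$.

For $T=\PSL_2(p)$ we have $|T|\sim p^3/2$ and $|\Aut(T)|=2|T|$, and
$P_k(T)\to1$ by \cite{KL}. The relevant primes are those up to some
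$x\sim(2n)^{1/3}$. By the prime number theorem, their contribution is
asymptotic to
$$
\sum_{p\leq x}\frac{p^{3k-3}}{2^k}\cdot3\log p\ \sim\
\frac3{2^k}\cdot\frac{x^{3k-2}}{3k-2}\ \sim\
\frac{3\cdot2^{-2/3}}{3k-2}\,n^{k-2/3}.
$$

By Dixon's theorem \cite{Dix}, all but $o((n!)^k)$ homomorphisms $F\to\Sym(n)$
have image $\Alt(n)$ or $\Sym(n)$. For $n\geq7$, each of their kernels arises
from $n!$ homomorphisms and is an intersection of maximal subgroups of index
$n$. Lemma~\ref{JH}(2) gives
$$
\log i_F(n)\geq\log i^{\max}_F(n)\geq(1-o(1))(n!)^{k-1}\log n! .
$$

For the reverse inequality, we count transitive actions of $F$ on $j$ points up
to equivalence. At most $(j!)^{k-1}$ of them have trivial centralizer in
$\Sym(j)$. For the others, the centralizer is semiregular, so it has order at
most $j$ and contains a fixed-point-free element of some prime order $q$. After
conjugation, the action takes values in a fixed copy $Z_q$ of
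$\Z/q\Z\wr\Sym(j/q)$, and its orbit under conjugation by $Z_q$ has size at
least $|Z_q|/j$. Since $|Z_q|\leq j^{j/2}$, there are at most
$j^{2+j(k-1)/2}=o((j!)^{k-1})$ such actions. Now $\Lambda_F(n)$ is the
intersection of the kernels of the transitive actions of degree at most $n$, so
$$
\log i_F(n)\leq\sum_{j\leq n}(1+o(1))(j!)^{k-1}\log j!\sim(n!)^{k-1}\log n! .
\qedhere
$$
\end{proof}

\section{Residual finiteness growth}\label{sec:rf}

Let $\Gamma$ be a residually finite group with a finite generating set, and let
$B(\ell)$ be the ball of radius $\ell$ in the word metric. The \emph{residual
finiteness growth} $\RF_\Gamma(\ell)$, introduced in \cite{Bou}, is the least
$n$ for which $B(\ell)\cap\Lambda^\lhd_\Gamma(n)=\{1\}$.

A positive answer to \cite[Question 7.4]{BBKM} would have produced, by the
pigeonhole principle, a law of length $O(n^{4/3})$ for all groups of order at
most $n$. Proposition~\ref{ranktwo} shows that comparing the size of a ball
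with $i^\lhd_{\FF^2}(n)$ cannot get below the order $n^{3/2}$. Laws of length
$n^{2/3+o(1)}$ nevertheless exist, by work of Bradford and Thom \cite{BT}.

The pigeonhole argument, on the other hand, needs no free subgroup. It is used
in this generality in \cite{BM}, and with the upper bound in \eqref{old} it
gives $\RF_\Gamma(\ell)\geq\exp(\epsilon\sqrt{\log\ell})$ for groups of
exponential growth. Theorem~\ref{upper} improves this as follows.

\begin{cor}
Let $\Gamma$ be finitely generated and residually finite, and suppose that
$|B(\ell)|\geq\exp(\ell^\eta)$ for some $\eta>0$ and all large $\ell$. Then
there is $\epsilon>0$ such that for all large $\ell$,
$$
\RF_\Gamma(\ell)\ \geq\ \ell^{\,\epsilon/\sqrt{\log\log\ell}} .
$$
\end{cor}

\begin{proof}
Let $n=\RF_\Gamma(\ell)$. We may assume that $n\leq\ell$. The ball
$B(\lfloor\ell/2\rfloor)$ injects into $\Gamma/\Lambda^\lhd_\Gamma(n)$, so
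Theorem~\ref{upper} gives
$$
\lfloor\ell/2\rfloor^\eta\leq\log i^\lhd_\Gamma(n)\leq
n^{O(\sqrt{\log\log\ell})}.\qedhere
$$
\end{proof}

A polynomial bound for $\log i^\lhd_{\FF^k}(n)$ would turn this into a
polynomial lower bound. Kassabov and Matucci \cite{KM} suggest that such a
bound holds in rank two, and our results supply a candidate for the exponent.

\begin{quest}
Is $\log i^\lhd_{\FF^k}(n)$ bounded by a polynomial in $n$? If so, is it equal
to $n^{\alpha_k+o(1)}$?
\end{quest}

\end{document}
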